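# Baer and Rickart conditions for groupoid algebras, and a problem of Hazrat and Vaš

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the Hausdorff ample groupoids whose Steinberg algebra over a field is a Baer ring or a Baer \*-ring, up to conditions on individual group algebras. No countability, metrizability, isotropy or positivity hypothesis is needed. We also prove a criterion for the Rickart \*-property. It determines the Leavitt path algebras that are Rickart \*-rings over any field with involution, solving the problem posed by Hazrat and Vaš.

## 1. Introduction

A unital ring is *Baer* (*Rickart*) if the right annihilator of every subset (element) is generated by an idempotent. A \*-ring is *Baer \** (*Rickart \**) if the generator can be chosen to be a projection. Thus Baer \* means Baer and Rickart \*. A ring with local units has one of these properties *locally* if its corners do.

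An involution is *proper* if $a^*a=0$ implies $a=0$. Locally Rickart \*-rings whose local units are projections are proper. A field with involution is *$n$-proper* if $\sum_{i=1}^n\bar k_ik_i=0$ forces all $k_i=0$, and *positive definite* if this holds for all $n$.

### Previous results

Hazrat and Vaš [HV, Theorems 15 and 16] proved that the Leavitt path algebra $L_K(E)$ is Baer exactly when $E$ is finite and no cycle has an exit. For positive definite $K$, it is Baer \* exactly when $E$ is a finite disjoint union of finite acyclic graphs and isolated loops. They gave local and graded versions, and asked which Leavitt path algebras are (locally) Rickart \* [HV, §5].

Leavitt path algebras are Steinberg algebras $A_K(G)$ of Hausdorff ample groupoids. The strongest extension of [HV] that I know is due to Ahmadi [Ah]:

* If $A_K(G)$ is Baer, then the unit space is *Stonean*: it is compact Hausdorff, and closures of open sets are open.
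* If compact open sets of units are also metrizable, then $G$ is discrete. For discrete $G$, all four properties reduce to matrix rings over group algebras.
* This gives explicit answers when the isotropy groups are trivial or infinite cyclic, with $K$ positive definite for the Baer \*-property.

Ahmadi notes that non-discrete Baer examples exist, and his criteria do not cover them. His Rickart \* criterion concerns discrete groupoids, so it excludes every graph having a cycle with an exit.

### New results

Throughout, $K$ is a field, $G$ is a Hausdorff ample groupoid with unit space $X$, and $A=A_K(G)$. In statements about \*-rings, $K$ has an arbitrary involution, possibly the identity.

Write $\mathcal R_n$ for the full equivalence relation on $n$ points. A *group bundle* is an ample groupoid $H$ with $r=s$. Its fibres $H_y$ need not be isomorphic. Disjoint unions are topological.

**Theorem A.** *$A_K(G)$ is Baer if and only if $G$ is a finite disjoint union of groupoids of the following types.*

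* **(I)** *$\mathcal R_n\times\Gamma$, where $\Gamma$ is a discrete group and $M_n(K\Gamma)$ is Baer.*
* **(II)** *Only if $K$ is finite: $\mathcal R_n\times F\times Y$, where $Y$ is a Stonean space and $F$ is a finite group of order invertible in $K$.*
* **(III)** *A group bundle $H$ over a Stonean space, such that every $KH_y$ is reduced and all the groups $H_y$ have the same finite number of torsion elements.*

Call a groupoid *approximately compact* if every compact subset lies in a compact open subgroupoid. This is the condition in the regularity theorem of Steinberg and van Wyk [SvW].

**Theorem B.** *Let $U\subseteq X$ be the open set of units whose orbit has more than one point. Then $A$ is locally Rickart \* if and only if*

1. *$A$ is locally Rickart and proper;*
2. *$G|_U$ is approximately compact;*
3. *the isotropy group algebra $KG_x^x$ is Rickart \* for every $x\notin U$.*

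*If $U=X$, then $A$ is locally Rickart \* if and only if it is von Neumann regular and proper.*

**Theorem C.** *$A_K(G)$ is Baer \* if and only if $G$ is a finite disjoint union of groupoids of the following types.*

* **(I′)** *A discrete group $\Gamma$ with $K\Gamma$ Baer \*.*
* **(II′)** *$\mathcal R_n\times F\times Y$, where $F$ is a finite group, $M_n(KF)$ is proper, $Y$ is Stonean, and $Y$ is a point if $K$ is infinite.*
* **(III′)** *A bundle of type (III) in which the torsion subgroup $T_y$ of each fibre has $KT_y$ proper.*

*Over $\mathbb C$ with complex conjugation, $A$ is Baer \* if and only if $G$ is the disjoint union of a finite groupoid and finitely many bundles of type (III).*

**Theorem D.** *Let $E$ be any graph. Then $L_K(E)$ is locally Rickart \* if and only if*

* **(C)** *every vertex on a cycle receives exactly one edge, and that edge is a loop; and*
* **(P)** *$K$ is $n$-proper whenever some vertex not on a cycle is the range of $n$ distinct paths, the trivial path being allowed.*

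*It is Rickart \* if and only if, in addition, $E^0$ is finite. It is Baer \* if and only if $E$ is a finite disjoint union of finite acyclic graphs and isolated loops, and (P) holds.*

The loops in (C) may have exits. For example, the algebraic Toeplitz algebra is Rickart \* exactly when $K$ is positive definite.

Conditions on group algebras remain in Theorems A–C because every group is an ample groupoid. We do not decide these conditions for arbitrary groups. Section 8 makes Theorem A explicit for effective groupoids and for abelian isotropy, and gives the local and graded versions.

## 2. Preliminaries

The algebra $A$ consists of the compactly supported locally constant functions $G\to K$, with convolution and the involution $a^*(g)=\overline{a(g^{-1})}$. It is spanned by the functions $1_B$ with $B$ a compact open bisection, and it is unital exactly when $X$ is compact. For $S\subseteq G$ and $x\in X$, put $Sx=S\cap s^{-1}(x)$. Annihilators are right annihilators.

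We use three standard facts.

**Corners.** For compact open $V\subseteq X$ we have $1_VA1_V=A_K(G|_V)$. All four properties pass to corners (by projections, in the \*-case) and to finite products. Their local versions can be tested on the corners $1_VA1_V$ [HV, §2.6].

**Restriction.** For closed invariant $Z\subseteq X$, restriction $A\to A_K(G|_Z)$ is a surjective \*-homomorphism with kernel $A_K(G|_{X\setminus Z})$.

**Retraction.** For a subfield $K_0$, a $K_0$-linear retraction $K\to K_0$ induces an $A_{K_0}(G)$-bimodule retraction $A\to A_{K_0}(G)$. Likewise, discarding coefficients outside a subgroup $\Gamma_0$ gives a bimodule retraction $K\Gamma\to K\Gamma_0$.

An *$n$-tower* consists of compact open bisections $B_1=V,B_2,\dots,B_n$ with common nonempty source $V\subseteq X$ and pairwise disjoint ranges. Its *carrier* is $Z=\bigcup_j r(B_j)$. We have
$$G|_Z\cong\mathcal R_n\times G|_V,\qquad A_K(G|_Z)\cong M_n(A_K(G|_V)),$$
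the latter as \*-algebras. Any $n$ distinct points of one orbit lie in the carrier of an $n$-tower, and the carrier can be chosen inside any open set containing them.

**Lemma 1.** *If $A$ is Rickart or Rickart \*, then so is $A_K(G|_Z)$ for every closed invariant $Z$.*

*Proof.* Let $\operatorname{ann}(a)=eA$ and suppose $ab$ restricts to zero. Then $ab(1-1_V)=0$ for some compact open $V\subseteq X\setminus Z$. So $b(1-1_V)$ lies in $eA$, and it has the same restriction as $b$. Thus the restriction of $e$ generates the annihilator of the restriction of $a$. ∎

The next lemma is classical; compare [Ka] and [HV, Lemma 17].

**Lemma 2.** *Let $R$ be a unital \*-ring. For an idempotent $e$, put $z_e=e+e^*-1$.*

(a) *If $R$ is Rickart, then it is Rickart \* if and only if every $z_e$ is invertible.*

(b) *If $R$ is Rickart \*, $p$ is a projection and $w\in(1-p)Rp$, then $p+w^*w$ is invertible in $pRp$. In particular, if $M_2(R)$ is Rickart \*, every $1+a^*a$ is invertible in $R$.*

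(c) *If $R$ is proper, then no $z_e$ is a zero divisor, and central idempotents are self-adjoint.*

*Proof.* (a) If $R$ is Rickart \*, choose projections with $eR=pR$ and $e^*R=p'R$. Then $ep=p$, $ep'=e$, $e^*p=e^*$ and $e^*p'=p'$. Hence $z_e(p+p'-1)=1$, and both factors are self-adjoint.

Conversely, suppose $z_e$ is invertible. Since $z_ee=e^*e=e^*z_e$, the element $p=ez_e^{-1}=z_e^{-1}e^*$ is self-adjoint and satisfies $pe=e$. So $p$ is a projection with $pR=eR$.

(b) For $e=p+w$ we have $z_e^2=1+w^*w+ww^*$, which commutes with $p$.

(c) If $z_ea=0$, then multiplying by $e$ and by $e^*$ gives $ee^*a=e^*ea=0$. Properness gives $e^*a=ea=0$, so $a=0$. Taking adjoints handles the other side. If $e$ is central, then $c=e(1-e^*)$ satisfies $c^*c=0$, so $e=ee^*$. ∎

A finite-dimensional proper \*-algebra has no nonzero self-adjoint nilpotents, so it is semisimple. By Lemma 2, each of its right ideals is generated by a projection.

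## 3. Group algebras

Let $\Delta$ be the subgroup of elements of $\Gamma$ with finitely many conjugates. We use two theorems of B. H. Neumann [Pa, Chapter 4]:

* The torsion elements of $\Delta$ form a subgroup with torsion-free abelian quotient.
* No group is a finite union of cosets of subgroups of infinite index.

The next proof is Passman's $\Delta$-method.

**Lemma 3.** *Let $\Gamma$ be infinite and $a,b\in K\Gamma$. Write $a=\sum_jt_ja_j$, with $a_j\in K\Delta$ and the $t_j$ in distinct cosets of $\Delta$. If $aK\Gamma b$ is finite-dimensional, then $a_jb=0$ for all $j$, and $aK\Gamma b=0$.*

*Proof.* All elements of $aK\Gamma b$ are supported in one finite set $D$. Suppose $u\in\operatorname{supp}(a_1b)$. The centralizer $C$ of the supports of the $a_j$ has finite index, and $agb=\sum_jt_jga_jb$ for $g\in C$.

Hence each $g\in C$ satisfies either $t_1gu\in D$, or $t_1gu=t_jgv$ for some $j\ne1$ and $v\in\operatorname{supp}(a_jb)$. The first alternative holds for finitely many $g$. Each instance of the second confines $g$ to a coset of the centralizer of $t_j^{-1}t_1\notin\Delta$. So $C$, and therefore $\Gamma$, is covered by finitely many cosets of subgroups of infinite index. This is impossible.

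Thus all $a_jb$ vanish, and $ab=0$. Replacing $b$ by $gb$ gives $agb=0$ for every $g\in\Gamma$. ∎

For a finite subgroup $F$ of invertible order, put $\varepsilon_F=|F|^{-1}\sum_{g\in F}g$.

**Lemma 4.**

(a) *If $K\Gamma$ is Rickart, then its finite subgroups have order invertible in $K$.*

(b) *If $K\Gamma$ is Baer, then it has no infinite orthogonal family of nonzero idempotents, and $\Gamma$ has no infinite locally finite subgroup.*

(c) *If $K\Gamma$ is reduced, then the torsion elements of $\Gamma$ form a locally finite normal subgroup $T$. If $T$ is finite, each primitive central idempotent $z$ of $KT$ is central in $K\Gamma$, and $zK\Gamma$ is a domain.*

*Proof.* (a) Suppose $g\in\Gamma$ has order $p=\operatorname{char}K$, and put $\sigma=\sum_{i=0}^{p-1}g^i$. Since $\operatorname{ann}(1-g)=\sigma K\Gamma$ is generated by an idempotent, $\sigma a\sigma=\sigma$ for some $a$. By retraction we may take $a\in K\langle g\rangle$. Then $\sigma=a\sigma^2=0$, which is false.

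(b) Suppose $d_1,d_2,\dots$ are nonzero orthogonal idempotents. They lie in a countable subring $K_0\Gamma_0$. For $J\subseteq\mathbb N$, an idempotent generator $e_J$ of $\operatorname{ann}\{d_i:i\notin J\}$ satisfies $d_ie_Jd_i=d_i$ for $i\in J$ and $d_ie_Jd_i=0$ otherwise. Retraction preserves these equations, giving uncountably many elements of $K_0\Gamma_0$. This is a contradiction.

A chain $F_1<F_2<\cdots$ of finite subgroups would give such idempotents, namely $\varepsilon_{F_i}-\varepsilon_{F_{i+1}}$.

(c) For a finite subgroup $F$, the element $\sum_{g\in F}g$ has nonzero square, so $|F|$ is invertible. Idempotents of reduced rings are central, so $\varepsilon_F$ is central and $F$ is normal. This proves the first assertion.

Let $T$ be finite. Then $z$ is central, $zKT$ is a division ring, and $T$ is the torsion subgroup of $\Delta$. The ring $zK\Delta$ is graded by the orderable group $\Delta/T$, and its nonzero homogeneous elements are invertible. So it is a domain. If $\Gamma$ is finite, we are done.

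Otherwise let $ab=0$ in $zK\Gamma$. Reducedness gives $aK\Gamma b=0$. Write $a=\sum t_ja_j$ and $b=\sum b_ku_k$ along cosets of $\Delta$, with $a_j,b_k\in zK\Delta$. Lemma 3 gives $a_jb_k=0$ for all $j,k$. Hence $a=0$ or $b=0$. ∎

Say that $q\in M_n(K\Gamma)$ is *$(N,\Lambda)$-bounded* if, in the basis $\{E_{jk}g\}$, it has at most $N$ nonzero coefficients and all of them lie in $\Lambda$. The following counting lemma is the main tool for controlling isotropy.

**Lemma 5.** *Suppose $R=M_n(K\Gamma)$ is infinite and has a noncentral idempotent. For every $N\geq1$ and every finite $\Lambda\subseteq K$, there is an idempotent $f$ such that $fR$ has no $(N,\Lambda)$-bounded generator.*

*Proof.* Choose an idempotent $e$ with $Q=(1-e)Re\ne0$. For $w\in Q$, the element $f_w=e+w$ is idempotent, and $f_wf_{w'}=f_w$. Hence the right ideals
$$I_w=f_wR=\operatorname{ann}(1-f_w)$$
are distinct. Suppose that each has an $(N,\Lambda)$-bounded generator.

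Regard $R$ as the group ring $M_n(K)\Gamma$, so that supports are subsets of $\Gamma$. We claim that, for every finite $S\subseteq\Gamma$,
$$\#\{w\in Q:\operatorname{supp}(1-f_w)\subseteq S\}\le\bigl(1+n^2|\Lambda||S|^{2N}\bigr)^{N^2}.\tag{1}$$

Take such a $w$ and a bounded generator $q$ of $I_w$. Join $u,v\in\operatorname{supp}q$ when $Su\cap Sv\ne\emptyset$, and split $q=\sum q_j$ along the connected components. There are at most $N$ of them. The elements $(1-f_w)q_j$ have disjoint supports and sum to zero, so each vanishes. Therefore $I_w=\sum_jq_jR$.

Multiply each $q_j$ on the right by a group element so that its support contains $1$. It is then an $(N,\Lambda)$-bounded element supported in $(S^{-1}S)^N$. There are at most $(1+n^2|\Lambda||S|^{2N})^N$ such elements. This proves (1).

If $K$ is infinite, the scalar multiples of one nonzero $w$ contradict (1).

If $K$ is finite, then $\Gamma$ is infinite. The matrix entries of elements of $Q$ span the sum of the spaces $aK\Gamma b$, where $a$ is an entry of $1-e$ and $b$ is an entry of $e$. By Lemma 3, $Q$ is infinite-dimensional. Choose $d$ linearly independent elements of the form $(1-e)E_{jk}ge$. Their supports have size bounded independently of $d$. Their span has at least $2^d$ elements, all counted in (1) for one set $S$ of size $O(d)$. This contradicts (1) for large $d$. ∎

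## 4. Proof of Theorem A

In §§4.1 and 4.2, assume that $A$ is Baer. In particular $X$ is compact.

### 4.1. Orbits

**Lemma 6 (gluing).** *Let $K_0\subseteq K$ be a subfield, let $V_i\subseteq X$ be pairwise disjoint clopen sets, and let $f_i\in A_{K_0}(G|_{V_i})$ be idempotents. There is $q\in A_{K_0}(G)$ such that*
$$qf_i=f_i\quad\text{and}\quad 1_{V_i}q=f_iq\qquad\text{for all }i.$$

*Proof.* The annihilator of all the elements $1_{V_i}-f_i$ contains every $f_i$. An idempotent generator therefore satisfies the equations. Retract it to $A_{K_0}(G)$. ∎

The first assertion of the next lemma is [Ah, Theorem 4.2]. The second rests on Frolík's theorem on fixed point sets, whose proof we recall.

**Lemma 7.** *$X$ is Stonean. For compact open $S\subseteq G$, the function $x\mapsto|r(Sx)|$ is locally constant.*

*Proof.* Let $O\subseteq X$ be open. If $q$ generates the annihilator of $\{1_V:V\subseteq O\text{ clopen}\}$, then $X\setminus\overline O=r(\operatorname{supp}q)$. This set is compact, so $\overline O$ is open.

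Let $\theta:D\to D'$ be a homeomorphism between clopen subsets of $X$. Choose a maximal open $O\subseteq D$ with $O\cap\theta O=\emptyset$. Disjoint open sets in $X$ have disjoint closures, so $O$ is clopen. Every point of the clopen set $D\cap(O\cup\theta O\cup\theta^{-1}O)$ is moved by $\theta$. A moved point outside this set would have a neighbourhood that could be added to $O$. So the fixed point set of $\theta$ is clopen.

Write $S$ as a finite union of compact open bisections. Any two of the associated partial homeomorphisms agree on a clopen set, which proves the second assertion. ∎

**Proposition 8.** *$G$ is a finite disjoint union of groupoids $\mathcal R_n\times H$, where $H$ is a group bundle over a Stonean space.*

*Proof.* We first show:

> (∗) Given $n_i$-towers with pairwise disjoint carriers $Z_i$, there is a compact open $S\subseteq G$ with $|r(Sx)|\ge n_i$ for all $i$ and all $x\in Z_i$.

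To a tower $B_1,\dots,B_n$ attach the idempotent $f=\sum_j1_{B_j}$. Apply Lemma 6 to these idempotents, and let $D=\operatorname{supp}q$. For each tower, the two equations give
$$B_1\subseteq r(D),\qquad 1_{r(B_j)}q=1_{B_j}q.$$
Given $x\in B_1$, choose $g\in D$ with range $x$, and let $h_j\in B_j$ have source $x$. Then $q(h_jg)=q(g)\neq0$, so $h_jh_k^{-1}\in DD^{-1}$ for all $j,k$. Thus $S=DD^{-1}$ proves (∗).

Next, orbit sizes are bounded. Call a clopen set $Z$ *large* if the orbits of $G|_Z$ have no finite bound on their size. For any $n$, a large $Z$ contains disjoint carriers $Z',Z''$ of two $n$-towers. Since $Z=(Z\setminus Z')\cup(Z\setminus Z'')$, one of these two differences is large. If $X$ were large, repeating this would give towers of unbounded height with disjoint carriers. This contradicts (∗), because $S$ is a finite union of bisections.

Let $n$ be the largest orbit size, and let $O$ be the open set of points whose orbit has size $n$. Carriers of $n$-towers are invariant subsets of $O$. Take a maximal disjoint family of them, with union $O'$. The open invariant set $O\setminus\overline{O'}$ is empty by maximality. By (∗) and Lemma 7, $\overline{O'}\subseteq O$. Hence $O$ is clopen.

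By compactness, $O$ is a finite union of carriers of $n$-towers. They are clopen and invariant, so they can be made disjoint. The base of each tower meets every orbit at most once, so $G|_O$ has the required form. Finish by induction on $n$, applied to $X\setminus O$. ∎

### 4.2. Isotropy

We may now assume $G=\mathcal R_n\times H$, with $H$ a group bundle over a Stonean space $Y$. Put $A_y=M_n(KH_y)$, and write $a\mapsto a_y$ for restriction. By Lemma 1, $A_y$ and its corner $KH_y$ are Rickart.

For each $a\in A$, the set $\{y:a_y=0\}$ is clopen. So equations and inequations in $A_y$ persist near $y$. In particular, an idempotent of $A_y$ lifts to an idempotent supported over any given clopen neighbourhood of $y$. Since $H$ is Hausdorff, a finite subgroup $F\le H_y$ extends to an embedding $F\times V\to H$ over a clopen neighbourhood $V$ of $y$. For the same reason, the sets $\{y:|H_y|>m\}$ are open.

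An infinite subset of $Y$ contains infinitely many points with pairwise disjoint clopen neighbourhoods. Also, for a fixed $q$, all the $q_y$ are $(N,\Lambda)$-bounded for one pair $(N,\Lambda)$. Lemma 6 therefore gives:

> (†) Let $y_1,y_2,\dots$ be distinct, and let $f_i\in R_i=M_n(K_0H_{y_i})$ be idempotents. There are $N$ and a finite $\Lambda\subseteq K_0$ such that $f_iR_i$ has an $(N,\Lambda)$-bounded generator for infinitely many $i$.

A finite open subset of $Y$ consists of isolated points. It contributes pieces of type (I), so it may be discarded.

**Step 1: finite subgroups have bounded order.** Let $O_m$ be the open set of $y$ for which $H_y$ has a finite subgroup of order greater than $m$. By Lemma 4(a), $\varepsilon_F$ exists for every finite $F\le H_y$. A nonzero element of $\varepsilon_FA_y$ has at least $|F|$ nonzero coefficients. If every $O_m$ were infinite, distinct points $y_m\in O_m$ would contradict (†). So some $O_m$ is finite, and we discard it. All finite subgroups of fibres now have order at most $m$.

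**Step 2: noncentral idempotents.** Let $W$ be the open set of $y$ for which $A_y$ has a noncentral idempotent, and put $W_\infty=\{y\in W:A_y\text{ is infinite}\}$.

Suppose $W_\infty$ contains distinct points $y_1,y_2,\dots$. Choose a noncentral idempotent in each $A_{y_i}$. Let $K_0$ be a countable subfield containing their coefficients, chosen infinite if $K$ is infinite. Write $K_0$ as an increasing union of finite sets $\Lambda_i$. Lemma 5, over $K_0$, gives idempotents $f_i\in R_i$ such that $f_iR_i$ has no $(i,\Lambda_i)$-bounded generator. This contradicts (†).

So $W_\infty$ is finite. It is also open: it equals $W$ if $K$ is infinite, and $W\cap\{y:|H_y|>m\}$ if $K$ is finite. Discard it.

Now $W=\emptyset$ if $K$ is infinite. In all cases $|H_y|\le m$ on $W$, and hence on the clopen set $\overline W$.

For $y\notin\overline W$, all idempotents of $A_y$ are central. This forces $n=1$ and makes $A_y$ reduced: if $a^2=0$ and $\operatorname{ann}(a)=eA_y$, then $a=ea=ae=0$. By Lemma 4(c) and Step 1, for every $y\in Y$ the torsion elements of $H_y$ form a normal subgroup $T_y$ of order at most $m$.

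**Step 3: $|T_y|$ is locally constant.** Let $t$ be its maximum, and let $O$ be the open set on which it is attained. Choose a maximal disjoint family of clopen sets $V_i\subseteq O$ admitting embeddings $F_i\times V_i\to H$ with $|F_i|=t$. Their union is dense in $O$.

Over $V_i$, the scalar matrices $\varepsilon_{T_y}$ define a central idempotent $f_i$. Take $q$ as in Lemma 6. Centrality gives $q_y=\varepsilon_{T_y}$ for $y\in\bigcup V_i$. Let $S\subseteq H$ be the support of the $(1,1)$ entry of $q$. Since $S$ and $SS\setminus S$ are compact open, the conditions
$$|Sy|=t,\qquad (Sy)(Sy)\subseteq Sy$$
define a clopen subset of $Y$. It contains $\bigcup V_i$, and hence $\overline O$. At each of its points $Sy$ is a subgroup of order $t$. So $\overline O=O$, and we repeat the argument on $Y\setminus O$.

By compactness, $Y$ now has a finite clopen partition, refining $\{\overline W,Y\setminus\overline W\}$, such that over each part $V$ the torsion elements form a bundle $F\times V$. Parts inside $\overline W$ have type (II), and the others have type (III). This proves necessity.

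### 4.3. Sufficiency

Type (I) is Baer by hypothesis.

For type (II), $A$ is the ring of locally constant functions from $Y$ to the finite semisimple ring $R=M_n(KF)$. Let $\Sigma\subseteq A$. For $b\in R$, let $Y_b$ be the interior of the closed set
$$\{y:a(y)b=0\text{ for all }a\in\Sigma\}.$$
It is clopen because $Y$ is Stonean. The right ideal $J_y=\{b:y\in Y_b\}$ is locally constant in $y$, since $R$ is finite. Moreover
$$\operatorname{ann}\Sigma=\{c\in A:c(y)\in J_y\text{ for all }y\}.$$
Choose an idempotent generator $e(J)$ for each right ideal $J$ of $R$. Then $y\mapsto e(J_y)$ is an idempotent generating $\operatorname{ann}\Sigma$.

For type (III), each $T_y$ is a finite group by Lemma 4(c). It embeds in the nearby fibres, where it exhausts the torsion by counting. After a finite partition of the base $Y$, we may assume that the torsion elements form a bundle $F\times Y$.

By Lemma 4(c), the primitive central idempotents $z$ of $KF$ split $A$ into finitely many factors $zA$ whose fibres are domains. Given $\Sigma\subseteq zA$, let $O$ be the open set of $y$ at which some member of $\Sigma$ is nonzero. The annihilator of $\Sigma$ in $zA$ is generated by $z1_{Y\setminus\overline O}$. This proves Theorem A. ∎

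## 5. Proof of Theorem B

An algebra is *locally finite* if its finitely generated subalgebras are finite-dimensional. A proper locally finite \*-algebra is a union of semisimple subalgebras, so it is regular. The next lemma is close to arguments in [SvW].

**Lemma 9.** *$G$ is approximately compact if and only if $A$ is locally finite.*

*Proof.* Take finitely many compact open bisections of a compact open subgroupoid $C$. The semigroup they generate acts faithfully, by partial bijections, on the disjoint union of the sets $Cx$. These sets have bounded size, so only finitely many isomorphism types of action occur. Hence the semigroup is finite. This proves the forward implication.

Conversely, take finitely many compact open bisections, closed under inversion. If their characteristic functions generate a finite-dimensional algebra, choose a basis consisting of products of these functions. Every product is supported in the union of the supports of that basis. So the bisections generate a compact open subgroupoid. ∎

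**Proposition 10.** *If $X$ is compact and $M_2(A)$ is Rickart \*, then $G$ is approximately compact.*

*Proof. Characteristic zero.* By Lemma 2(b) and retraction, every $1+a^*a$ with $a\in A_{\mathbb Q}(G)$ is invertible in $A_{\mathbb Q}(G)$. Let $C\supseteq X$ be a compact open subgroupoid and $B$ a compact open bisection. By induction, starting from $C=X$, it suffices to put $C\cup B$ inside a compact open subgroupoid.

Define a projection $P$ by $P(g)=1/|Cs(g)|$ for $g\in C$, and $P=0$ elsewhere. Put $b=1_B$, $d=b^*b-b$, and
$$M=2-dd^*=(1-b^*b)+(1-bb^*)+b+b^*.$$
The function $M$ is nonnegative and self-adjoint, and its sum over each source fibre is $2$. For $a=d^*P$ we have
$$(1+a^*a)(3-2P)=(1+2P-PMP)(3-2P)=3-PMP.$$
Both factors on the left are invertible. So $1-Q$, where $Q=PMP/3$, has an inverse $w\in A_{\mathbb Q}(G)$.

The norm $\|c\|=\sup_x\sum_{s(g)=x}|c(g)|$ is submultiplicative, and $\|Q\|\le2/3$. From $w=\sum_{k<m}Q^k+wQ^m$ we get $w=\sum_{k\ge0}Q^k$ pointwise. All terms are nonnegative. With $S=\operatorname{supp}M$, it follows that
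$$\operatorname{supp}w=X\cup\bigcup_{k\ge1}(CSC)^k.$$
Since $S=S^{-1}\supseteq B$ and $S^2\supseteq X$, this is a subgroupoid containing $C\cup B$. As the support of $w$, it is compact open.

*Characteristic $p>0$.* The equation $1+\lambda^2+\mu^2=0$ is soluble in $\mathbb F_p$, so $M_4(\mathbb F_p)$ is not proper. A $2$-tower in $G$ would \*-embed this ring in $M_2(A)$. Hence $G$ is a group bundle.

Let $g$ belong to a fibre $\Gamma$. By Lemma 1, $M_2(K\Gamma)$ is Rickart \*. Thus $D=\mathbb F_p\langle g\rangle$ is proper, and by retraction every $1+a^*a$ with $a\in D$ is invertible in $D$. Taking $a=1+g$ shows that $3+g+g^{-1}$ is a unit, so $g$ has finite order.

Therefore $D$ is a product of finite fields, each stable under the involution by Lemma 2(c). If the involution were nontrivial on a factor, surjectivity of the norm would give $a^*a=-1$ in that factor. This is impossible, so $g=g^{-1}$.

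All fibres thus have exponent at most $2$. So $A$ is commutative and spanned by elements satisfying $b^3=b$. It is locally finite, and Lemma 9 applies. ∎

**Necessity in Theorem B.** Condition 1 is immediate. Condition 3 follows from Lemma 1, applied to a compact open neighbourhood of $x$.

Each $x\in U$ lies in the base $V$ of a $2$-tower. By Proposition 10 and Lemma 9, $1_VA1_V$ is locally finite. So is the ideal $A1_VA$. Indeed, finitely many elements $a_i1_Vb_i$ lie in the subalgebra $\sum_{i,j}a_iDb_j$, where $D$ is the finite-dimensional algebra generated by $1_V$ and the elements $1_Vb_ia_j1_V$.

A sum of locally finite ideals is locally finite [Ja, Chapter X]. The ideals just considered have sum $A_K(G|_U)$, so Lemma 9 gives condition 2.

**Sufficiency.** Let $V\subseteq X$ be compact open. Put $R=A_K(G|_V)$ and $I=A_K(G|_{V\cap U})$. The ideal $I$ is proper as a \*-ring and locally finite, so it is regular.

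Let $e\in R$ be idempotent and put $z=z_e$. The quotient $R/I$ is the algebra of a group bundle over the compact space $V\setminus U$. By condition 3 and Lemma 2(a), $z$ is invertible in each fibre. Inverses extend over clopen neighbourhoods, so by compactness $z$ is invertible in $R/I$.

Choose $w\in R$ with $d=z-zwz\in I$, and then $c\in I$ with $d=dcd$. McCoy's identity gives
$$z=z\bigl(w+(1-wz)c(1-zw)\bigr)z.$$
By Lemma 2(c), $z$ is not a zero divisor, so it is invertible. Lemma 2(a) shows that $R$ is Rickart \*.

Finally, if $U=X$, conditions 1 and 2 make $A$ regular and proper. Conversely, a regular proper $A$ is locally Rickart \* by Lemma 2(a),(c). ∎

## 6. Proof of Theorem C

Suppose $A$ is Baer \*, and decompose $G$ by Theorem A. The fibre algebras are Rickart \* by Lemma 1, and hence proper. So pieces of types (II) and (III) have types (II′) and (III′).

A piece of type (I) with $n=1$ has type (I′). If $n\ge2$, then $\Gamma$ is locally finite by Proposition 10, and finite by Lemma 4(b). That piece has type (II′).

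Conversely, in type (II′) every right ideal of $M_n(KF)$ is generated by a projection. This settles the case where $Y$ is a point. If $K$ is finite, we choose the $e(J)$ in §4.3 to be projections. In type (III′), the idempotents $z$ of §4.3 are projections by Lemma 2(c). So all three types are Baer \*.

For the last assertion, note that $M_n(\mathbb CF)$ is always proper. It remains to show that an infinite group $\Gamma$ with $R=\mathbb C\Gamma$ Baer \* has type (III).

By Lemma 4(b), $1$ is a finite sum of orthogonal minimal projections $p_i$. Each $D_i=p_iRp_i$ is a Rickart \*-ring with no nontrivial projections, so it is a domain.

We use Amitsur's argument. If $h\in D_i$ and $h-\lambda p_i$ is invertible in $D_i$ for uncountably many $\lambda$, then $h\in\mathbb Cp_i$. Indeed, by retraction the inverses lie in the algebra of a countable subgroup, so they are linearly dependent. Hence $h$ is algebraic over $\mathbb C$, and it lies in a domain.

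Suppose $0\ne w\in p_jRp_i$ with $j\ne i$. Applying Lemma 2(b) to $tw$ for all real $t>0$ shows that $w^*w$ is a scalar multiple of $p_i$. The scalar is nonzero by properness. For $0\ne a\in D_i$ we have $wa\neq0$, and the same argument shows that $a^*a$ is a nonzero multiple of $p_i$. So $D_i$ is a division ring, and Amitsur's argument gives $D_i=\mathbb Cp_i$. This contradicts Lemma 3.

Thus $R=\prod_iD_i$ is reduced. By Lemma 4(b),(c), $\Gamma$ has finitely many torsion elements. ∎

## 7. Proof of Theorem D

We use the standard \*-isomorphism $L_K(E)\cong A_K(G_E)$; see [Ri] and [Ah, §7]. The units of $G_E$ are the boundary paths: the infinite paths, and the finite paths ending at a sink or an infinite emitter. The groupoid is covered by the compact open bisections
$$Z(\alpha,\beta)=\{(\alpha y,|\alpha|-|\beta|,\beta y)\},$$
where $r(\alpha)=r(\beta)$ and $y$ runs over the boundary paths starting at that vertex. Its isotropy groups are trivial or infinite cyclic.

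**Necessity.** Let $c$ be a cycle based at $v$. The unit $c^\infty$ has infinite cyclic isotropy, so it is not in $U$, by Theorem B. Hence $ec^\infty=c^\infty$ for every edge $e$ with range $v$. Such an edge must be the first edge of $c$, which proves (C).

If $\alpha_1,\dots,\alpha_n$ are distinct paths ending at a vertex $v$ not on a cycle, none is an initial segment of another. Then $a=\sum k_i\alpha_i$ satisfies $a^*a=(\sum\bar k_ik_i)v$. Properness gives (P).

**Sufficiency.** Assume (C) and (P). We check the conditions of Theorem B. Condition 3 holds because $K$ and $K[t,t^{-1}]$ are domains. Every Leavitt path algebra is locally Rickart [HV, Proposition 13].

For properness, use the formula
$$(a^*a)(x)=\sum_{s(g)=x}\overline{a(g)}a(g).$$
If some loop has an exit, the range of that exit is not on a cycle and receives infinitely many paths. Then $K$ is positive definite, so $A$ is proper.

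Otherwise $E$ is a disjoint union of isolated loops and an acyclic graph. Each loop contributes a domain. In the acyclic part, any $n$ distinct arrows with a common source can be written $(\alpha_iy,|\alpha_i|-|\beta|,\beta y)$ with the same $\beta$ and $y$. The $\alpha_i$ are distinct paths with a common range, so (P) gives properness. This acyclic case is due to [ARV].

It remains to check condition 2. By (C), loops occur only at the beginning of a path, and no other edge is repeated. A boundary path containing infinitely many loop edges is $c^\infty$ for a loop $c$, and its orbit is a single point. So the number $\ell(x)$ of loop edges in $x$ is finite and locally constant on $U$.

Cover a compact subset of $G_E|_U$ by finitely many compact open bisections $B_i\subseteq Z(\alpha_i,\beta_i)\cap G_E|_U$. Let $V$ be the union of their sources and ranges, and let $m$ bound $\ell$ on $V$. Let $F$ be the finite set of edges occurring in the $\alpha_i$ and $\beta_i$.

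For $x\in V$, write $x=\pi(x)x'$, where $\pi(x)$ is the longest initial segment with all edges in $F$. Then $|\pi(x)|\le m+|F|$. Every arrow $(x,k,y)$ of every $B_i$ satisfies
$$x'=y',\qquad k=|\pi(x)|-|\pi(y)|.$$
These conditions are preserved by products and inverses, so they hold on the subgroupoid $C$ generated by the $B_i$. An arrow of $Cy$ is therefore determined by $\pi(x)$. Hence $|Cy|\le N$ for some $N$ independent of $y$.

Put $S=V\cup\bigcup_i(B_i\cup B_i^{-1})$. The sets $S^ky$ increase strictly until they stabilize, so $C=S^N$. This set is compact open, which proves condition 2.

Finally, $L_K(E)$ is unital exactly when $E^0$ is finite. The Baer \* assertion follows by combining the Rickart \* criterion with the Baer criterion [HV, Theorem 15], which holds over every field. ∎

## 8. Explicit cases, and local and graded versions

**Effective groupoids.** In each type of Theorem A the isotropy is open. So if $G$ is effective (the interior of its isotropy is $X$), then $A$ is Baer exactly when $G$ is a finite disjoint union of groupoids $\mathcal R_n\times Y$, with $Y$ Stonean, and with $Y$ finite whenever $n\ge2$ and $K$ is infinite.

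Unlike the graph case, the answer depends on the field: $A_K(\mathcal R_2\times\beta\mathbb N)$ is Baer exactly when $K$ is finite. This parallels Pierce's theorem on self-injective rings of locally constant functions; see [BCGS].

**Abelian isotropy.** For abelian $\Gamma$, the ring $M_n(K\Gamma)$ is Baer exactly when the torsion subgroup $T$ is finite of invertible order, and either $n=1$ or $\Gamma$ has torsion-free rank at most one.

Indeed, the condition on $T$ is necessary by Lemma 4. Given it, $\Gamma\cong T\times\Gamma'$, and $K\Gamma$ is a finite product of domains $L\Gamma'$ with $L$ a field. In rank at most one these are Bézout domains, whose matrix rings are Baer. If $g,h\in\Gamma'$ are independent, the kernel of the row $(1-g,\,1-h)$ is free on the column $(h-1,\,1-g)^{\mathsf T}$. Both entries have augmentation zero, so the kernel is not a direct summand, and $M_2(L\Gamma')$ is not Rickart.

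For abelian fibres, the reducedness condition in (III) says only that the number of torsion elements is invertible in $K$. So Theorem A is fully explicit for groupoids with abelian isotropy, including those of higher-rank graphs.

**Local versions.** The algebra $A$ is locally Baer (locally Baer \*) exactly when $G|_V$ has the form in Theorem A (Theorem C) for every compact open $V\subseteq X$.

**Graded versions.** Let a continuous cocycle into a discrete abelian group grade $A$, and let $G_0$ be its kernel. Then $A$ is graded Baer (graded Baer \*), in the sense of [HV], exactly when $G_0$ has the form in Theorem A (Theorem C).

To see this, let $a$ be homogeneous. Partition $r(\operatorname{supp}a)$ into the ranges of finitely many compact open bisections $B_i$ of the same degree as $a$. Then $a=\sum_i1_{B_i}(1_{B_i^{-1}}a)$. By this identity and its mirror image, every graded one-sided ideal is generated by its intersection with $A_0=A_K(G_0)$. The annihilators of sets of homogeneous elements are therefore exactly the right ideals $JA$, where $J$ is an annihilator in $A_0$. For an idempotent $e\in A_0$, we have $JA=eA$ exactly when $J=eA_0$.
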